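\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}{\noindent\textit{Proof.} }
\begin{document}

\title{Perturbative Perfect Actions with Sharp and Rough Cutoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how regular the momentum cutoff function must be for the four dimensional $\phi^4$ theory to be perturbatively renormalizable. We prove that the three local counterterms suffice to all orders, and give the universal continuum limit, for every bounded rotation invariant cutoff function with more than $1/6$ of a derivative in $L^2$. This includes the sharp cutoff and all monotone cutoffs. The number $1/6$ cannot be lowered: for each smaller H\"older exponent there are continuous cutoff functions with which the theory is not renormalizable at two loops. The limit is approached as $\Lambda^{-1+\ep}$ for the sharp cutoff, and as $\Lambda^{1/2-3\alpha+\ep}$ for H\"older exponent $1/6<\alpha\le1/2$. Both powers are optimal. Sonoda's construction of perfect actions is extended to the same class of cutoffs.
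\end{abstract}
\maketitle

\section{Introduction}

A bound on the momenta is the oldest way of making a field theory finite, and the modern understanding of renormalization was built on it. Wilson removed one shell of momenta at a time \cite{wk}, and Wegner and Houghton obtained an exact differential equation by making the shell infinitesimal \cite{wh}. A sharp edge in momentum space produces interactions of long range in position space, however, and most later work on the exact renormalization group (ERG) replaced the edge by a smooth cutoff function $K(p)$.

With a smooth cutoff Polchinski gave an inductive proof that the $\phi^4$ theory is renormalizable \cite{pol}. The proof was made rigorous in Refs.~\cite{kks,bt}, and it has been extended to large orders \cite{kop}, to the lattice \cite{bk}, and in many other directions \cite{mul}. Sonoda rewrote the ERG as integral equations for the continuum limit itself, the perfect action \cite{son}. For smooth monotone $K$ he showed that these equations can be solved to all orders, and that the resulting theory does not depend on $K$. In all this work the vertices are differentiated with respect to the momenta, which requires a differentiable propagator.

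Less is known for the sharp cutoff. Its vertices are not analytic at zero momentum \cite{mor}, although the correct two-loop beta function is recovered \cite{mt}. Bonini, D'Attanasio, and Marchesini gave an inductive argument with the loop momentum confined to the cutoff sphere \cite{bdm}, later adapted to a class of other cutoffs \cite{sim}. That argument rests on bounds for momentum derivatives of the vertices, and with a sharp cutoff these derivatives fail to exist at some momenta already at one loop. The difficulty is a real one. The four-point vertex contains a term $|p|/\Lambda$. A term $|p|^\gamma\Lambda^{2-\gamma}$ with $0<\gamma<2$ in the two-point vertex, at any order, would be a divergence that no local counterterm removes. We know of no complete all-order proof that such terms are absent, and of no determination of the regularity that $K$ needs.

The purpose of this paper is to settle both questions. We show that renormalizability and universality hold for bounded $K$ in the Sobolev space $H^s$ with $s>1/6$, and can fail for every $s<1/6$. The threshold has a simple origin. The two ends of a self-energy graph are joined by three disjoint paths, so three lines must stretch when the ends are pulled apart. Each gives $s$ powers of decay, and rotation invariance gives $3/2$ more. A finite second moment then requires
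\begin{equation}
3s+\tfrac32>2 .
\end{equation}

Several of our tools are known. The flow estimate in sect.~\ref{below} is that of Refs.~\cite{pol,kks}. The relation between power counting and spanning trees is classical (see Ref.~\cite{pan}), and H\"older inequalities based on spanning trees are used for example in Ref.~\cite{agls}. Lemma \ref{shell} is a variant of the familiar decay estimate for radial functions. The new steps are the bounds on skeleton graphs with rough lines, the removal of the roughness one scale at a time, and the counterexample.

In sect.~\ref{ERG} we recall the ERG and state the results. Skeleton graphs are estimated in sect.~\ref{graphs}, and two cutoffs are compared in sect.~\ref{compare}. The theorems are proved in sect.~\ref{univ}, and sect.~\ref{conclusion} lists what remains open. An appendix contains the calculations at one and two loops.

\section{\label{ERG}Exact renormalization group equations}

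\subsection{Review of the differential and integral equations}

We write $\int_p=\int d^4p/(2\pi)^4$ and $\tilde f(x)=\int_p f(p)\e^{ipx}$, and we use the norm $\|f\|_{H^s}=\|(1+|x|)^s\tilde f\|_{L^2}$. A \emph{cutoff function} is a bounded, real, rotation invariant function with $K(p)=1$ for $|p|\le1$ and $K(p)=0$ for $|p|\ge b$, for some $b$. We fix one smooth monotone cutoff function $\chi$ with $b=2$.

The bare theory has the propagator $K(p/\Lambda)/(p^2+m^2)$, with $0\le m\le1$, and the interaction
\begin{equation}
S=\int d^4x\left(\frac a2\phi^2+\frac z2(\partial\phi)^2+\frac g{4!}\phi^4\right).
\end{equation}
Here $a,z,g$ are formal power series in $\lambda$ without constant term. For $1\le\mu\le\Lambda/4$ the vertex $V_n(\mu;p_1,\dots,p_n)$ is the sum of the connected amputated graphs made from $-S$ and the lines
\begin{equation}
D(p)=\frac{K(p/\Lambda)-\chi(p/\mu)}{p^2+m^2}.
\end{equation}
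Its coefficient $V_n^{(k)}$ at order $\lambda^k$ vanishes unless $n$ is even and $n\le2k+2$. Polchinski's equation is $-\mu\,\partial_\mu V_n=F_n$, where
\begin{align}
F_n(\mu;p)={}&\frac12\int_q\frac{\Delta(q/\mu)}{q^2+m^2}\,V_{n+2}(\mu;q,-q,p)\nonumber\\
&+\frac12\sum_I V_{|I|+1}(\mu;p_I,-P_I)\,\frac{\Delta(P_I/\mu)}{P_I^2+m^2}\,V_{n-|I|+1}(\mu;p_{I^c},P_I).\label{flow}
\end{align}
Here $\Delta=-p\cdot\nabla\chi$, the sum is over subsets $I$ of the legs, and $P_I=\sum_{i\in I}p_i$. The relevant part $r(\mu)=(r_1,r_2,r_3)$ is defined by
\begin{equation}
V_2(\mu;p)=\mu^2r_1+r_2\,p^2+o(p^2),\qquad V_4(\mu;0)=r_3 .
\end{equation}
As renormalization conditions we prescribe $r(1)$, for example $r(1)=(0,0,-\lambda)$.

In this notation the integral equations of Ref.~\cite{son} are
\begin{equation}
V_n(\mu;p)=\lim_{\nu\to\infty}\left[\int_\mu^\nu\frac{d\nu'}{\nu'}F_n(\nu';p)+\mathcal A_n(\nu;p)\right],\label{inteq}
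\end{equation}
with $\mathcal A_2=\nu^2A_2+m^2B_2+p^2C_2$, $\mathcal A_4=A_4$, and $\mathcal A_n=0$ for $n\ge6$. At each order $A_2,B_2,C_2,A_4$ are polynomials in $\ln\nu$. The main result of Ref.~\cite{son} is the following.

\begin{itemize}
\item[(S)] For a smooth cutoff function, Eq.~(\ref{inteq}) has a solution for any values of $B_2,C_2,A_4$ at $\nu=1$. The coefficient of $\lambda^{n/2-1+l}$ in $\mu^{n-4}V_n(\mu;\mu p)$ is a polynomial in $\ln\mu$ of degree at most $l$, whose coefficients are smooth in $p$ and in $m^2/\mu^2$.
\end{itemize}

We use (S) only in Theorem \ref{T2} and in the last sentence of Theorem \ref{T1}.

\subsection{Statement of the results}

\begin{theorem}\label{T1}
Let $K\in H^s$ be a cutoff function, with $1/6<s<1/2$. At each order, and for large $\Lambda$, the renormalization conditions determine $a,z,g$. For all $n,k,P$ and all $\kappa<\kappa_0$,
\begin{equation}
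\left|V_n^{(k)}(1;p)-V_{n,\infty}^{(k)}(p)\right|\le C\Lambda^{-\kappa}\qquad(|p_i|\le P),\label{main}
\end{equation}
where $V_\infty$ is independent of $K$, $C$ is independent of $m$, and
\begin{equation}
\kappa_0=\begin{cases}
\min(s,\,3s-\frac12)&\text{in general},\\
3\alpha-\frac12&\text{if $K$ is H\"older continuous with exponent $\frac16<\alpha\le\frac12$},\\
1&\text{if $K$ has bounded variation as a function of $|p|$}.
\end{cases}
\end{equation}
For $m>0$ the Green functions converge at the same rate. A solution of Eq.~(\ref{inteq}) as in (S), with the same $r(1)$, equals $V_\infty$ at $\mu=1$.
\end{theorem}

A cutoff function of H\"older exponent $\alpha$ lies in $H^s$ for $s<\alpha$. One of bounded variation lies in $H^s$ for $s<1/2$, since $\|K(\cdot+h)-K\|_{L^2}^2=O(|h|)$. Thus Theorem \ref{T1} applies to every monotone $K$, including $\theta(1-|p|)$.

\begin{theorem}\label{T2}
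Let $K\in H^s$ be a cutoff function, with $s>1/6$. To each solution in (S) there corresponds a perfect action $V^K(\mu)$, with $K$ in place of $\chi$ as the sliding cutoff, which has the same amputated Green functions and obeys the same bound on the degree in $\ln\mu$. At fixed momenta $V^K_n(\mu)-\mathcal A_n(\mu)$ vanishes as a power of $1/\mu$, and the values of $B_2,C_2,A_4$ at $\mu=1$ can be chosen freely. If $K$ is absolutely continuous in $|p|$, then $V^K$ solves Eq.~(\ref{inteq}) with $\Delta=-p\cdot\nabla K$.
\end{theorem}

If $K$ has jumps, the flow of $V^K$ is understood in finite steps, as explained in sect.~\ref{perfect}.

\begin{theorem}\label{T3}
(i) For each $0<\alpha<1/6$ there is a cutoff function $0\le K\le1$ of H\"older exponent $\alpha$ for which the two-point function at order $\lambda^2$ is unbounded as $\Lambda\to\infty$, for every choice of $a$, $z$, and $g=\lambda+O(\lambda^2)$.
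(ii) For each $1/6<\alpha\le1/2$ there is such a $K$ for which (\ref{main}) fails for all $\kappa>3\alpha-1/2$.
(iii) For the sharp cutoff, (\ref{main}) fails for all $\kappa>1$.
\end{theorem}

\section{\label{graphs}Bounds on skeleton graphs}

We fix a maximal order in $\lambda$ and a number $P\ge2$. The notation $X\lesssim Y$ means $X\le C(\ln\Lambda)^cY$, where $C$ and $c$ do not depend on $m$ or on any scale. We can afford logarithms because we will gain a power of $\Lambda$. For this reason no four-point subgraph is ever subtracted.

In this section the lower cutoff is $1$ and the upper cutoff is $M$, with $A\le M\le\Lambda$. The constant $A$ is large and depends only on the order and on $P$. We also fix $\ell\in\{0,3\}$ and two exponents
\begin{equation}
\tfrac16<s<\tfrac12,\qquad \tfrac12-2s<\sigma\le s .\label{exps}
\end{equation}
Note that $s+\sigma>0$, $2s+\sigma>1/2$, and $\sigma>-1/2$.

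\subsection{Lines}

Let $G(p)$ be bounded, rotation invariant, and supported in $1\le|p|\le bM$. It is the sum of the slices
\[
G_j(p)=[\chi(2^{-j}p)-\chi(2^{1-j}p)]\,G(p),\qquad j\ge0,
\]
of which $O(\ln\Lambda)$ are nonzero. Define
\begin{equation}
\|G\|_\tau=\max_j\left\|(1+2^j|x|)^\tau(1+|x|)^\ell\,\tilde G_j\right\|_{L^2}.\label{norm}
\end{equation}
Up to constants this is the largest $H^\tau$ norm of the functions $4^j(\partial^wG_j)(2^j\,\cdot)$ with $|w|\le\ell$. We use three terms.
\begin{enumerate}
\item A line $G$ is \emph{ordinary} if $\|G\|_s\lesssim1$ and $4^j|\partial^wG_j|\lesssim1$ for $|w|\le\ell$.
\item A line $G$ is \emph{marked} if it vanishes for $|p|<M/2$ and $\|G\|_\sigma\lesssim1$.
\item A rotation invariant function $\Sigma$ is an \emph{insertion} if, for $1/2\le|p|\le2bM$, we have $|\Sigma|\lesssim p^2$ and $|\partial^w\Sigma|\lesssim|p|$ for $1\le|w|\le\ell+1$.
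\end{enumerate}
For an insertion, the derivatives of order at most $\ell$ of $\Sigma/(p^2+m^2)$ are bounded Lipschitz functions of $2^{-j}p$ on each slice. Such functions multiply $H^\tau$ for $|\tau|\le1$. Hence multiplication by $\Sigma/(p^2+m^2)$ preserves both kinds of lines.

We cut $\tilde G_j$ further into shells. The shell of radius $r=2^{-j}$ is the ball $|x|\le r$, and for $r=2^{1-j},2^{2-j},\dots$ it is the region $r/2<|x|\le r$. Put $R=2^jr\ge1$.

\begin{lemma}\label{shell}
Let $\tau=s$ for an ordinary line and $\tau=\sigma$ for a marked line. On the shell of radius $r$,
\begin{equation}
\|\tilde G_j\|_{L^2}\lesssim R^{-\tau}(1+r)^{-\ell},\qquad
\|\tilde G_j\|_{L^\infty}\lesssim r^{-2}R^{1/2-\tau}(1+r)^{-\ell}.
\end{equation}
\end{lemma}

\pf The first bound follows from the definition. For the second put $y=2^jx$ and $u(y)=4^{-j}\tilde G_j(x)$, and let $\varrho(y)$ be the weight in (\ref{norm}), so that $\|\varrho u\|_{L^2}\lesssim1$. The unit ball centered at $y$ has of the order of $(1+|y|)^3$ disjoint rotated copies. By rotation invariance the $L^2$ norm of $\varrho u$ on this ball is $\lesssim(1+|y|)^{-3/2}$. Since $u$ contains only momenta below $2$, it equals its convolution with a fixed Schwartz function. The ratio $\varrho(y)/\varrho(y')$ grows at most polynomially in $|y-y'|$, uniformly in $j$. Therefore $\varrho|u|\lesssim(1+|y|)^{-3/2}$, which is the claim. $\square$

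\subsection{Paths and trees}

By a \emph{skeleton} we mean a one-particle irreducible $\phi^4$ graph with at least two vertices and no self-energy subgraph. Its set of lines is denoted by $E$.

\begin{lemma}\label{trees}
(a) The legs of a two-point skeleton are attached to different vertices, which are joined by three paths with no common line. If any one line is removed, the rest is the disjoint union of two spanning trees.
(b) Given two lines of a skeleton with $n\ge4$ legs, there are spanning trees $T_1,T_2$ with $T_1\cup T_2=E$ such that neither line belongs to $T_1\cap T_2$.
\end{lemma}

\pf Let $U$ be a nonempty set of vertices and $E(U)$ the set of lines inside it. The number of half-lines leaving $U$, external legs included, is $4|U|-2|E(U)|$. It is even, and it is at least $4$ unless $U$ is the whole of a two-point skeleton. Apart from that case, $|E(U)|\le2(|U|-1)$. By the theorem of Nash-Williams \cite{nw}, a multigraph that obeys this inequality for all $U$ is the union of two forests.

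(a) If both legs were at one vertex, only two half-lines would leave the other vertices. A set $U$ that contains exactly one of the two external vertices is left by at least three lines, so Menger's theorem gives the paths. With $v$ vertices there are $2v-1$ lines. After one is removed the inequality holds for all $U$, and each of the two forests must have $v-1$ lines.

(b) Extend the two forests to spanning trees. If the first line lies in both, replace it in $T_1$ by another line that reconnects $T_1$. This is possible by irreducibility, and the union is still $E$. If the second line now lies in both trees, replace it in the tree that contains the first line. The replacement cannot be the first line. $\square$

Suppose a slice $j_e$ has been chosen for each line. We call $e$ \emph{hard} if $2^{j_e}\ge M/(16|E|)$. A marked line is hard. The lines that are not hard carry together a momentum of at most $M/8$.

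\begin{lemma}\label{cycle}
Suppose that a marked line $e_0$ lies on no cycle of hard lines. If $n\ge4$, the amplitude vanishes in a neighborhood of $|p_i|\le P$. If $n=2$, it vanishes for $|p|<M/4$, and it vanishes identically unless a path of hard lines through $e_0$ joins the two external vertices.
\end{lemma}

\pf For each end of $e_0$ take the set of vertices joined to it by hard lines other than $e_0$. The two sets are disjoint, and $e_0$ is the only hard line leaving either. Since $e_0$ carries a momentum of at least $M/2$, each set must receive an external momentum greater than $M/4$. $\square$

\subsection{Two-point graphs}

\begin{lemma}\label{two}
Let $X(p)$ be the amplitude of a two-point skeleton whose lines are ordinary, except that one may be marked. Then
\[
\hat X(p)=X(p)-X(0)-p^2\,\frac{dX}{dp^2}(0)
\]
is an insertion, and its derivatives of order at most $\ell$ are $\lesssim1$ for $|p|\le P$. If no line is marked, then for $0\le\delta<3s-1/2$
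\begin{equation}
\int d^4x\,|x|^2(1+|x|)^{\ell+\delta}\,|\tilde X(x)|\lesssim1 .\label{moment}
\end{equation}
\end{lemma}

\pf There are $\lesssim1$ choices of the slices, so we fix one. We work in position space, where $x$ is the separation of the external vertices, and we choose a shell $r_e$ for each line. On each of the three paths of Lemma \ref{trees} take a line of largest $r_e$. These lines $f_1,f_2,f_3$ are distinct, and $|x|\le|E|\,r_{f_i}$. Let $f$ be the one among them with the smallest $R$.

Bound $f$ by its supremum. The other lines form two spanning trees, and we apply the Schwarz inequality to the product of the two trees. The integral of the square of a tree factorizes into the squared $L^2$ norms of its lines. By Lemma \ref{shell}, this choice of shells contributes
\begin{equation}
\int d^4x\,|x|^2(1+|x|)^\ell\,|\tilde X|\lesssim R_f^{1/2}\prod_eR_e^{-\tau_e}.\label{star}
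\end{equation}
If all $\tau_e$ are positive and any three of them add up to more than $1/2$, the right-hand side is at most $\prod_eR_e^{-\eta}$ for some $\eta>0$. This is summable over the shells.

\emph{No marked line.} Here $\tau_e=s$ and $3s>1/2$, with room for the extra factor $(1+|x|)^\delta\lesssim R_f^\delta$. This proves (\ref{moment}). It follows that $|\hat X|\lesssim p^2$ and $|\nabla\hat X|\lesssim|p|$, and that the derivatives of order $2$ to $\ell+2$ are $\lesssim1$. The other claims follow from these bounds.

\emph{A marked line $e_0$ on a hard cycle.} The displacements around the cycle add up to zero. Hence another hard line $e_1$ has $R_{e_0}\lesssim R_{e_1}$. (This is trivial if $R_{e_0}=1$.) Since $\sigma\le s$,
\begin{equation}
R_{e_0}^{-\sigma}R_{e_1}^{-s}\lesssim(R_{e_0}R_{e_1})^{-(s+\sigma)/2}.\label{share}
\end{equation}
The exponents are now all positive, and any three add up to at least $2s+\sigma>1/2$. So (\ref{moment}) holds with $\delta=0$, and we conclude as before.

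\emph{A marked line on no hard cycle.} By Lemma \ref{cycle} we may assume that a hard path through $e_0$ joins the external vertices, and that $X=\hat X$ vanishes for $|p|<M/4$. For each choice of shells there are two possibilities. Either another line of the path has $R_{e_0}\lesssim R_{e_1}$, and (\ref{share}) applies. Or $r_{e_0}\lesssim|x|$, and then $R_{e_0}^{-\sigma}(1+M|x|)^{-1}\lesssim R_{e_0}^{-s}$. In both cases (\ref{star}) can be summed once the factor $(1+M|x|)^{-1}$ is included:
\begin{equation}
\int d^4x\,\frac{|x|^2(1+|x|)^\ell}{1+M|x|}\,|\tilde X|\lesssim1 .
\end{equation}
Since $\tilde X$ is even, $|\nabla X|\le\int|x|\min(1,|p||x|)\,|\tilde X|\lesssim M$ for $|p|\le2bM$. The derivatives of order $2$ to $\ell+1$ are $\lesssim M$ because $1+M|x|\le M(1+|x|)$. Integration from $p=0$ gives $|X|\lesssim M^2$. As $|p|\ge M/4$ on its support, $X$ is an insertion. $\square$

\subsection{Graphs with four or more legs}

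\begin{lemma}\label{four}
Let $X$ be the amplitude of a skeleton with $n\ge4$ legs whose lines are ordinary, except that one may be marked. Its derivatives of order at most $\ell$ are $\lesssim1$ for $|p_i|\le P$. If $n=4$ and no line is marked, its H\"older norm of exponent $s$ is $\lesssim1$.
\end{lemma}

\pf Fix the slices and let the derivatives act on the lines. By definition the differentiated ordinary lines still have supremum $\lesssim1$ in momentum space. All differentiated lines have weighted norms $\|(1+2^j|x|)^\tau\tilde G_j\|_{L^2}\lesssim1$.

Take $T_1,T_2$ from Lemma \ref{trees}. The momenta of the lines outside a spanning tree can serve as loop momenta, and the complements of $T_1$ and $T_2$ are disjoint. The Schwarz inequality in momentum space gives
\begin{equation}
|X|\le C\prod_{e\in T_1\cap T_2}\|G_e\|_{L^\infty}\prod_{e\notin T_1\cap T_2}\|G_e\|_{L^2}.\label{CS}
\end{equation}
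This settles the case with no marked line.

If $e_0$ is marked, we may assume by Lemma \ref{cycle} that it lies on a hard cycle. Cut it into shells of radius $r$, whose $L^2$ norms are $\lesssim R^{-\sigma}$. For $R=1$ use (\ref{CS}) with $e_0\notin T_1\cap T_2$. For $R>1$ put $r'=r/(4|E|)$ and split each of the other lines of the cycle as
\[
\tilde G=\chi(x/r')\,\tilde G+[1-\chi(x/r')]\,\tilde G .
\]
Both parts have $L^2$ norm and momentum space supremum $\lesssim1$. The second, long part has $L^2$ norm $\lesssim R^{-s}$.

The term with no long part vanishes. Indeed, the integral over the momentum circulating in the cycle forces the displacements to add up to zero, and their supports forbid this. Each remaining term has a long line $e_1$. Choose the trees so that $e_0,e_1\notin T_1\cap T_2$. Then (\ref{CS}) gives $R^{-\sigma-s}$, which is summable.

For $n=4$ the two trees are disjoint, since there are $2v-2$ lines. We can then apply the Schwarz inequality in position space with the weight $(1+|x_e|)^s$ on each line. This bounds the moment of order $s$ of the kernel, and hence the H\"older norm. $\square$

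\section{\label{compare}Comparison of two cutoffs}

Let $K$ and $K'$ be two cutoff functions, used with the same $\Lambda$. From now on we only require them to equal $1$ for $|p|\le1/2$. The difference of a quantity in the two theories is denoted by $\delta$. We choose a matching scale $\mu_0\ge1$ with $M=\Lambda/\mu_0\ge A$. For each integer $i\ge1$ and $|w|\le\ell$ we assume
\begin{align}
\|\partial^wK^i\|_{H^s}+\|\partial^wK^i\|_{L^\infty}&\lesssim M^{|w|}\quad\text{(and the same for $K'$)},\label{H1}\\
\|\partial^w(K'^i-K^i)\|_{H^\sigma}&\lesssim\ep\,M^{|w|}.\label{H2}
\end{align}
We use graphs above $\mu_0$ and the ERG below it.

\subsection{\label{above}Above the matching scale}

We use units in which $\mu_0=1$. Let $W_n$ be $V_n(\mu_0)$ minus its relevant part, which is $r_1+r_2p^2$ for $n=2$, $r_3$ for $n=4$, and zero otherwise.

\begin{proposition}\label{P1}
Suppose that the coefficients of $r(\mu_0)$ of order less than $k$ are $\lesssim1$ in both theories. Then $W_n^{(k)}$ and its derivatives of order at most $\ell$ are $\lesssim1$ for $|p_i|\le P$. If also the coefficients of $\delta r(\mu_0)$ of order less than $k$ are $\lesssim\ep$, the same derivatives of $\delta W_n^{(k)}$ are $\lesssim\ep$.
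\end{proposition}

\pf Let $\Sigma$ be the self-energy and $\Gamma_n$ the irreducible vertices. The full propagator is
\begin{equation}
G=\sum_{i\ge1}\frac{h^i}{p^2+m^2}\left(\frac{-\Sigma}{p^2+m^2}\right)^{i-1},\qquad h=[1-\chi(p)]\,K(p/M).\label{G}
\end{equation}
It vanishes for $|p|\le1$, so that $V_2=-\Sigma$ and $V_4=-\Gamma_4$ near zero momentum. The skeleton expansion therefore reads
\begin{equation}
\Sigma=-r_1-r_2p^2+\sum_\gamma c_\gamma g^{v(\gamma)}\hat X_\gamma,\qquad
\Gamma_4=-r_3+\sum_\gamma c_\gamma g^{v(\gamma)}[X_\gamma-X_\gamma(0)],\label{skel}
\end{equation}
and $\Gamma_n=\sum_\gamma c_\gamma g^{v(\gamma)}X_\gamma$ for $n\ge6$. Here $\gamma$ runs over the skeletons with lines $G$, $v(\gamma)\ge2$ is the number of vertices, and the $c_\gamma$ are numbers. The tadpole is contained in $r_1$. The bare couplings are given by
\begin{equation}
g=-r_3-\sum_\gamma c_\gamma g^{v(\gamma)}X_\gamma(0),\qquad
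z=-r_2-\sum_\gamma c_\gamma g^{v(\gamma)}\frac{dX_\gamma}{dp^2}(0),\label{bare}
\end{equation}
with four-point and two-point skeletons respectively, and $a$ is fixed by $r_1$ in the same way. At any order the sums over $\gamma$ involve only lower orders of $g$ and $G$.

Each $h^i/(p^2+m^2)$ is an ordinary line. On the slices with $2^{j+1}\le M/2$ it is a smooth function with the standard bounds, and on the others we use (\ref{H1}). By (\ref{H2}), $\delta h^i/(p^2+m^2)$ is $\ep$ times a marked line.

We claim the following for every order below $k$:
\begin{enumerate}
\item $g\lesssim1$, $\Sigma$ is an insertion, and $G$ is ordinary;
\item under the second hypothesis, $\delta g\lesssim\ep$, $\delta\Sigma/\ep$ is an insertion, and $\delta G/\ep$ is the sum of an ordinary and a marked line.
\end{enumerate}
Assume this up to some order. The difference of a product is a sum of terms in which exactly one factor is differenced, so each graph contains at most one marked line. Lemmas \ref{two} and \ref{four}, applied to (\ref{skel}) and (\ref{bare}), give the claims for $g$ and $\Sigma$ at the next order. Equation (\ref{G}) then gives them for $G$. The same lemmas bound the sums over $\gamma$ at order $k$.

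Finally $V_2=-\Sigma+\Sigma G\Sigma$. For $n\ge4$, $V_n$ is a sum of trees with vertices $-\Gamma_{n'}$, lines $G$, and a factor $1-G\Sigma$ on each leg. The momenta in these trees are at most $nP$, so we use the lemmas with $nP$ in place of $P$. In this range $h=1-\chi$ for both cutoffs. The coefficient $r^{(k)}$ enters $V_n^{(k)}$ only through the relevant part, and all the other terms have been bounded. $\square$

\subsection{\label{below}Below the matching scale}

\begin{proposition}\label{P2}
Assume (\ref{H1}) and (\ref{H2}), either with $\ell=3$, or with $\ell=0$ and $\mu_0=1$. If the two theories have the same $r(1)$, then $|\delta V_n^{(k)}(1;p)|\lesssim\ep/\mu_0$ for $|p_i|\le P$.
\end{proposition}

\pf For $\mu_0=1$ this is Proposition \ref{P1}. Let $\ell=3$. For a function of $n$ momenta put
\begin{equation}
|X|_\mu=\max_{0\le j\le3}\ \mu^{n-4+j}\sup_{|p_i|\le P\mu}|\nabla^jX| .
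\end{equation}
We prove, for $1\le\mu\le\mu_0$,
\begin{equation}
|V_n^{(k)}|_\mu\lesssim1,\qquad|\delta V_n^{(k)}|_\mu\lesssim\ep\,\mu/\mu_0 .\label{ind}
\end{equation}
The induction runs upward in $k$ and, at fixed $k$, downward in $n$.

The function $\Delta(q/\mu)$ is supported in $\mu\le|q|\le2\mu$. Hence Eq.~(\ref{flow}) and the induction hypothesis give $|F_n^{(k)}|_\mu\lesssim1$ and $|\delta F_n^{(k)}|_\mu\lesssim\ep\mu/\mu_0$. The hypothesis at $\mu=\mu_0$ also bounds the lower orders of $r(\mu_0)$ and $\delta r(\mu_0)$. Proposition \ref{P1} then gives $|W_n^{(k)}|_{\mu_0}\lesssim1$ and $|\delta W_n^{(k)}|_{\mu_0}\lesssim\ep$.

Put $d=n-4+j$. For $d\ge1$ we integrate down from $\mu_0$. For $|p_i|\le P\mu$ this gives
\begin{equation}
\mu^d|\nabla^jV_n^{(k)}(\mu;p)|\le\Big(\frac\mu{\mu_0}\Big)^d|W_n^{(k)}|_{\mu_0}+\int_\mu^{\mu_0}\frac{d\nu}\nu\Big(\frac\mu\nu\Big)^d|F_n^{(k)}|_\nu .
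\end{equation}
For $d\le0$ we integrate up from $1$ at zero momentum:
\begin{equation}
\mu^d|\nabla^jV_n^{(k)}(\mu;0)|\le\mu^d|\nabla^jV_n^{(k)}(1;0)|+\int_1^\mu\frac{d\nu}\nu\Big(\frac\mu\nu\Big)^d|F_n^{(k)}|_\nu .
\end{equation}
By rotation invariance the first term on the right is fixed by $r(1)$. Both inequalities also hold for the differences, and for them this term vanishes. Each integral costs at most one logarithm. Taylor's formula extends the bounds with $d\le0$ to nonzero momenta, using the bound with $d=1$. This proves (\ref{ind}). $\square$

The proof of the second bound in (\ref{ind}) applies to any two solutions of the ERG that obey the first bound, have the same $r(1)$, and satisfy $|\delta V|_{\mu_0}\lesssim\ep$.

\section{\label{univ}Universality}

\subsection{Proof of Theorem \ref{T1}}

Equations (\ref{G})--(\ref{bare}) with $\mu_0=1$ determine $a,z,g$ recursively. Lemma \ref{two} shows at each step that the derivative defining $r_2$ exists.

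We first treat the smooth cutoff $\chi$. A change from $\Lambda$ to $\Lambda'\in[\Lambda,2\Lambda]$ amounts to taking $K'(p)=\chi(p\Lambda/\Lambda')$. Proposition \ref{P2} with $M=A$ and $\ep=1$ bounds the change of $V(1)$ by $\lesssim1/\Lambda$. So the limit $V_\infty$ exists and is reached with an error $\lesssim1/\Lambda$. By the remark after Proposition \ref{P2}, the same bound holds between the bare theory and a solution in (S) with the same $r(1)$. That solution therefore equals $V_\infty$ at $\mu=1$.

We now smooth $K$. Let $\zeta$ be smooth, rotation invariant, supported in $|p|\le1/2$, and of integral $1$. For $\rho\ge1$ let $K_\rho$ be the convolution of $K$ with $\rho^4\zeta(\rho\,\cdot)$. The derivative $\partial^wK_\rho$ is a superposition of translates of $K$ with total weight $O(\rho^{|w|})$. The space $H^s\cap L^\infty$ is an algebra, as one sees by writing the $H^s$ norm in terms of differences. Hence $K_\rho$ obeys (\ref{H1}) whenever $\rho\le M$.

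Let $K'=K_{2\rho}$, or let $K'=K$ and $w=0$. In position space $\partial^w(K'-K_\rho)$ is $\tilde K(x)$ times a factor of size $O(\rho^{|w|}\min(1,|x|/\rho))$. Therefore
\begin{equation}
\|\partial^w(K'-K_\rho)\|_{H^\tau}\le C\rho^{|w|+\tau-s}\qquad(s-1\le\tau\le s).\label{moll}
\end{equation}
Write $K'^i-K_\rho^i$ as $K'-K_\rho$ times a polynomial in $K'$ and $K_\rho$. We obtain (\ref{H2}) with
\begin{equation}
\ep=\rho^{\sigma-s}
\end{equation}
in either of two cases.
\begin{enumerate}
\item Let $\sigma\ge0$. By (\ref{moll}) with $\tau=0$, the $L^2$ norm of $\partial^w(K'^i-K_\rho^i)$ is $O(\rho^{|w|-s})$. Its $H^s$ norm is $O(\rho^{|w|})$, and we interpolate.
\item Let multiplication by $K$ be bounded on $H^\sigma$. Then multiplication by $\partial^wK_\rho$ has norm $O(\rho^{|w|})$, and we use (\ref{moll}) with $\tau=\sigma$.
\end{enumerate}

Let $\rho_*$ be the largest power of $2$ with $A\rho_*\le\Lambda$. We pass from $\chi$ to $K$ along the chain
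\begin{equation}
\chi\to K_1\to K_2\to K_4\to\cdots\to K_{\rho_*}\to K,
\end{equation}
keeping $r(1)$ fixed. The first step changes $V(1)$ by $\lesssim1/\Lambda$, as above. For the step $K_\rho\to K_{2\rho}$ we use Proposition \ref{P2} with $\ell=3$ and $\mu_0=\Lambda/(A\rho)$. The change is $\lesssim\rho^{1+\sigma-s}/\Lambda$. For the last step we take $\ell=0$ and $\mu_0=1$, and the change is $\lesssim\Lambda^{\sigma-s}$. Since $s-\sigma<1$, the total is $\lesssim\Lambda^{\sigma-s}$. Thus (\ref{main}) holds for every $\kappa<s-\sigma$.

It remains to choose $\sigma$ within (\ref{exps}). Case 1 allows any $\kappa<\min(s,3s-1/2)$. Case 2, with $\sigma$ close to $1/2-2s$, allows any $\kappa<3s-1/2$. We use two standard facts \cite{str,tri}. A bounded function of H\"older exponent $\alpha$ multiplies $H^\sigma$ for $|\sigma|<\alpha$. The characteristic function of a ball multiplies $H^\sigma$ for $|\sigma|<1/2$. A cutoff function of bounded variation is an integral of such characteristic functions, with radii in $[1,b]$, against a finite measure, so it is a multiplier in the same range. Letting $s$ tend to $\alpha$ or to $1/2$ gives the other two values of $\kappa_0$.

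For $m>0$ the amputated connected Green functions are the sums of the connected graphs with vertices $V(1)$ and lines $\chi(p)/(p^2+m^2)$. At each order there are finitely many, and their lines are bounded and of compact support. They converge at the rate (\ref{main}). $\square$

\subsection{\label{perfect}Proof of Theorem \ref{T2}}

Let $V^\chi$ be a solution in (S). Define $V^K(\mu)$ as the sum of the connected graphs with vertices $V^\chi(\mu)$ and lines
\[
\frac{\chi(p/\mu)-K(p/\mu)}{p^2+m^2}.
\]
These lines are bounded, of compact support, and zero for $|p|\le\mu$. Adding $K(p/\mu)/(p^2+m^2)$ restores the propagator of the smooth theory, so the amputated Green functions agree. For the same reason $V^K(\mu)$ is obtained from $V^K(\nu)$ with the lines $[K(p/\nu)-K(p/\mu)]/(p^2+m^2)$. This is the ERG in finite steps, and it makes sense for any $K$.

In units of $\mu$ the new lines depend only on $p$ and $u=m^2/\mu^2$. The degrees in $\ln\mu$ of the vertices add up in a graph, so the bound on the degree is inherited from (S). The coefficients of the polynomials are bounded and smooth in $u$, uniformly on bounded sets of momenta. What must be proved is their regularity at $p=0$.

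Fix $\ln\mu$ and $u\in[0,1]$, and rescale $\mu$ to $1$. We have seen that $V^\chi(1)$ is the limit of bare theories with the smooth cutoff $\chi(p/\Lambda)$. For these theories $g,z\lesssim1$, by (\ref{bare}) and Lemmas \ref{two} and \ref{four}. Hence $V^K(1)$ is the limit, with an error $\lesssim1/\Lambda$, of the same theories with $h=\chi(p/\Lambda)-K(p)$ in (\ref{G}).

For this $h$, the lines $h^i/(p^2+m^2)$ are ordinary with $\ell=0$. The constant term $\Sigma(0)=-V_2^K(0)$ is bounded because it converges. The coefficient of $p^2$ in $\Sigma$ is $z$ plus skeleton contributions, which (\ref{moment}) bounds. The induction of sect.~\ref{above} therefore shows again that all lines are ordinary. For $|p_i|<1$ we have $V^K_2=-\Sigma$ and $V_4^K=-\Gamma_4$. By Lemmas \ref{two} and \ref{four} their H\"older norms in $C^{2+2\delta}$ and $C^{2\delta}$ are $\lesssim1$, for a small $\delta>0$.

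When $\Lambda$ is doubled these functions change by $\lesssim1/\Lambda$ in supremum norm. By interpolation the changes are summable in $C^{2+\delta}$ and $C^\delta$. The limits belong to these spaces, uniformly in $u$. Taking finitely many values of $\ln\mu$, we see that the same holds for each coefficient of the polynomials in $\ln\mu$.

Let $v(p,u)$ be such a coefficient of $V_2^K$. Then $v(p,u)=v(0,u)+p^2c(u)+O(|p|^{2+\delta})$. Comparing $u$ with $0$ at $|p|=u^{1/4}$ gives $c(u)-c(0)=O(u^{\delta/4})$. Hence
\begin{equation}
\mu^2v(p/\mu,m^2/\mu^2)=\mu^2v(0,0)+m^2\partial_uv(0,0)+p^2c(0)+O(\mu^{-\delta/2}).
\end{equation}
This is the required asymptotic form for $n=2$. For $n=4$ it follows from H\"older continuity, and for $n\ge6$ from the factor $\mu^{4-n}$. At each order the new $A_4$ and $C_2$ differ from the old ones by terms fixed at lower orders. The new $B_2$ also involves $A_4$ of the same order. So the three constants can be given any values.

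If $K$ is absolutely continuous, the lines of a finite step are absolutely continuous in $\mu$. The product rule and Fubini's theorem give $V^K(\mu)-V^K(\nu)=\int_\mu^\nu F\,d\nu'/\nu'$. Together with the asymptotic forms this is Eq.~(\ref{inteq}). $\square$

\subsection{Proof of Theorem \ref{T3}}

Part (iii) follows from Eq.~(\ref{oneloop}) of the appendix. For the other parts, take a smooth cutoff function $0\le K_0\le1$ equal to $1/2$ on the annulus $2\le|p|\le6$. Let $\mathcal B$ be the Banach space of rotation invariant functions of H\"older exponent $\alpha$ that vanish outside the annulus. Put $K=K_0+Y$ with $Y\in\mathcal B$. For small $Y$ we have $0\le K\le1$.

Let $g=\lambda+O(\lambda^2)$ and $0<|p|\le1/2$. At order $\lambda^2$ the combination $V_2(2p)-4V_2(p)+3V_2(0)$ at $\mu=1$ contains no counterterm. It is given by the sunset graph alone:
\begin{equation}
Q_\Lambda(Y)=\frac13\int d^4x\,\tilde D(x)^3\,(1-\cos p\cdot x)^2 .\label{Q}
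\end{equation}
For $m>0$ the same formula, with $\chi$ omitted from $D$, gives the corresponding combination of the full self-energy, up to a sign. In both cases $Q_\Lambda$ is a continuous cubic polynomial on $\mathcal B$, with the same homogeneous part $Q_\Lambda^{(3)}$ of degree three. In the appendix we construct a bounded family $Y_\Lambda\in\mathcal B$ with
\begin{equation}
Q_\Lambda^{(3)}(Y_\Lambda)=[c+o(1)]\,\Lambda^{1/2-3\alpha},\qquad c>0 .\label{twoloop}
\end{equation}

Fix $\kappa>3\alpha-1/2$ and a constant $Q_\infty$. Suppose that $\Lambda^\kappa[Q_\Lambda(Y)-Q_\infty]$ is bounded in $\Lambda$ for all $Y$ in a set of the second category. By Baire's theorem it is then uniformly bounded on some ball. The cubic part is a third finite difference of the polynomial, so $\Lambda^\kappa Q^{(3)}_\Lambda$ is uniformly bounded on bounded sets. This contradicts (\ref{twoloop}). Hence $\Lambda^\kappa[Q_\Lambda(Y)-Q_\infty]$ is unbounded for a residual, and thus dense, set of $Y$.

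For $\alpha<1/6$ we take $\kappa=0$, which proves (i). For $\alpha>1/6$ we let $Q_\infty$ be the universal limit, and we intersect the residual sets over a sequence $\kappa\downarrow3\alpha-1/2$. This proves (ii). $\square$

\section{\label{conclusion}Conclusion}

We have shown that the perturbative continuum limit of the $\phi^4$ theory, and its perfect actions, do not require a smooth cutoff. Slightly more than $1/6$ of a derivative is enough, and less than $1/6$ is in general not enough. The sharp cutoff lies well inside the allowed class. Its price is an approach to the limit as $1/\Lambda$ in place of $1/\Lambda^2$.

All statements hold order by order, and we have not estimated how the constants grow with the order. The endpoint $s=1/6$ is undecided, and so is the best rate for a general $K\in H^s$ with $1/4<s<1/2$. The counterexample uses a transition region wide enough to contain two momenta and their sum, and a narrower region may admit rougher functions. Finally, the three paths come from the symmetry $\phi\to-\phi$. In a theory whose self-energy can be cut across two lines, such as a Yukawa theory, the argument does not apply.

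\appendix
\section{Lowest order calculations}

\subsection{The sharp cutoff at one loop}

Let $r_3=-\lambda$ and $|p_i|\le1$. Then $V_4^{(2)}(1)=\frac12\sum_P[B(P)-B(0)]$, where $P$ runs over $p_1+p_2$, $p_1+p_3$, $p_1+p_4$ and
\[
B(P)=\int_q\theta\,\theta'f(q)f(q+P),\qquad f(q)=\frac{1-\chi(q)}{q^2+m^2}.
\]
Here $\theta=\theta(\Lambda-|q|)$ and $\theta'=\theta(\Lambda-|q+P|)$. We write $\theta\theta'=\frac12(\theta+\theta')-\frac12|\theta-\theta'|$.

The first term is equivalent to $\theta$ by symmetry. Its contribution to $B(P)-B(0)$ is within $O(\Lambda^{-2})$ of the limit, since the term linear in $P$ is odd in $q$. The second term is supported on a set of volume $\frac{8\pi}3|P|\Lambda^3+O(\Lambda^2)$, on which $f(q)f(q+P)=\Lambda^{-4}+O(\Lambda^{-5})$. Therefore
\begin{equation}
V_4^{(2)}-V_{4,\infty}^{(2)}=-\frac{|p_1+p_2|+|p_1+p_3|+|p_1+p_4|}{24\pi^3\Lambda}+O(\Lambda^{-2}).\label{oneloop}
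\end{equation}
Terms of this type are familiar from Ref.~\cite{mor}.

\subsection{A rough cutoff at two loops}

Let $\varphi(q)$ be smooth and rotation invariant, positive for $2<|q|<6$ and zero elsewhere. Let $\omega(q)=2J_1(|q|)/|q|$ be the average of $\e^{iq\cdot n}$ over unit vectors $n$. Put
\begin{equation}
Y_\Lambda(q)=\Lambda^{3/2-\alpha}\,(q^2+m^2/\Lambda^2)\,\varphi(q)\,\omega(\Lambda q).
\end{equation}
On the annulus $\omega(\Lambda q)=O(\Lambda^{-3/2})$, and its gradient is $O(\Lambda^{-1/2})$. Thus $Y_\Lambda=O(\Lambda^{-\alpha})$ and $\nabla Y_\Lambda=O(\Lambda^{1-\alpha})$, so that $Y_\Lambda$ is bounded in $\mathcal B$.

The cubic part of (\ref{Q}) has the line $Y_\Lambda(q/\Lambda)/(q^2+m^2)$. In position space this line is $\Lambda^{7/2-\alpha}$ times the average of $\tilde\varphi(\Lambda(x-n))$ over $n$. At $|x|=1+\xi/\Lambda$ it equals
\[
\frac{\Lambda^{1/2-\alpha}}{2\pi^2}\,[U(\xi)+o(1)],\qquad
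U(\xi)=\int d^3y\,\tilde\varphi(\xi,y)=\int\frac{dk}{2\pi}\,\varphi(|k|)\,\e^{ik\xi}.
\]
It is also bounded by $C_N\Lambda^{1/2-\alpha}(1+|\xi|)^{-N}$ for every $N$. Dominated convergence gives (\ref{twoloop}) with
\begin{equation}
c=\frac1{3(2\pi^2)^3}\int_{S^3}dn\,(1-\cos p\cdot n)^2\int d\xi\,U(\xi)^3 .
\end{equation}
The last integral equals $(2\pi)^{-2}\int dk\,dk'\,\varphi(|k|)\varphi(|k'|)\varphi(|k+k'|)$. Its integrand is nonnegative, and it is positive near $k=k'=5/2$. Hence $c>0$.

\end{document}
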